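\documentclass[preprint,3p,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\begin{document}
\begin{frontmatter}
\title{A sharp damping threshold for chaos in the Stenflo equations for acoustic-gravity waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine where chaos begins in Stenflo's five-mode model of atmospheric acoustic-gravity waves. The undamped model is integrable, so the chaos reported for it does not occur at any value of the scale-height parameter $s_1$. Let $\nu_1,\nu_2,\nu_3>0$ be the damping rates of the velocity wave, the density wave and the mean stratification. We prove that all bounded solutions approach rest or a travelling wave, for all frequencies, if and only if $\nu_3\le3\nu_1+\nu_2$. Unbounded solutions blow up in finite time. When $\nu_1\ne\nu_2$ the same bound is the exact onset of chaos: for every $\nu_3$ slightly above it and every $s_1$, suitable frequencies give a Shilnikov loop and Smale horseshoes. The damping can be arbitrarily weak, and the loop is located by an explicit asymptotic formula. All proofs are analytic.
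\end{abstract}
\end{frontmatter}

\section{Introduction}

Low-frequency disturbances of a stratified atmosphere can form vortices \cite{s87,ss95}, modulated wave packets \cite{cm21} and breathers \cite{lc23}. Whether they can also evolve chaotically is usually examined in low-order models. Much of this work concerns the Lorenz--Stenflo system and its extensions \cite{ban01,park16}. Here we consider a different model, also due to Stenflo \cite{s96}, whose undamped version gives exact solutions of the wave equations.

With horizontal and vertical coordinates $x_1$ and $x_3$, these equations are \cite{ss95}
\begin{equation}
D_t\Big(\nabla^2\psi-\frac{\psi}{4H^2}\Big)=-\partial_{x_1}\chi,\qquad D_t\chi=\omega_g^2\,\partial_{x_1}\psi. \label{pde}
\end{equation}
Here $D_t=\partial_t-\psi_{x_3}\partial_{x_1}+\psi_{x_1}\partial_{x_3}$, $\chi$ is the normalized density perturbation, $H$ is the scale height and $\omega_g$ is the buoyancy frequency. The ansatz
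\[
\psi=(u\sin k_0x_1+v\cos k_0x_1+\omega_0)\,x_3/k_0,\qquad
\chi=(x\sin k_0x_1+y\cos k_0x_1+z)\,x_3
\]
leads, after linear damping is added, to the system \cite{s96}
\begin{equation}
\begin{aligned}
\dot u&=-s_1\omega_0v-s_1y-\nu_1u, &\qquad \dot x&=-\omega_0y+v(z-\omega_g^2)-\nu_2x,\\
\dot v&=s_1\omega_0u+s_1x-\nu_1v, & \dot y&=\omega_0x-u(z-\omega_g^2)-\nu_2y,\\
&& \dot z&=xv-uy-\nu_3z,
\end{aligned}\label{main}
\end{equation}
where $s_1=(1+1/4H^2k_0^2)^{-1}\in(0,1)$.

Roy, Roy and Misra \cite{rrm} studied \eqref{main} without damping. From a linear stability analysis and computed Lyapunov exponents they concluded that the motion is ordered for $s_1\lesssim0.17$ and can be chaotic for larger $s_1$. We know of no earlier proof of chaos in \eqref{main}, and of no global analysis of the damped system.

In this paper we correct that conclusion and find the actual threshold. The undamped system is never chaotic (Theorem \ref{t1}). With damping, all bounded solutions converge for all frequencies exactly when
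\begin{equation}
\nu_3\le3\nu_1+\nu_2 \label{thr}
\end{equation}
(Theorems \ref{t2} and \ref{t3}). If $\nu_1\neq\nu_2$, chaos appears immediately beyond this bound (Theorem \ref{t4} and Corollary \ref{cor}).

Several of our tools come from work on related systems. Equations \eqref{main} differ from the complex Lorenz equations \cite{fgm} in the sign of one quadratic term. The integrals in Theorem \ref{t1} are elementary analogues of those of the Maxwell--Bloch equations \cite{bc13}. Writing a Lorenz-type system as an oscillator with memory and using an energy function is classical (see \cite{lb92}), but here that energy covers only $\nu_3\le2\nu_1$. A sharp linear condition on the damping rates is known for homoclinic orbits of the real Lorenz equations \cite{chen96}. The idea of obtaining a Shilnikov loop from a Melnikov zero and a focus on a slow manifold is that of Kova\v{c}i\v{c} and Wiggins \cite{kw92}.

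\section{Dynamical properties}

Put $X=u+iv$, $Y=is_1(x+iy)$, $Z=s_1z$, and
\[
\delta=(1-s_1)\omega_0,\qquad G=s_1\omega_g^2 .
\]
Then \eqref{main} reads
\begin{equation}
\dot X=(is_1\omega_0-\nu_1)X+Y,\qquad
\dot Y=(i\omega_0-\nu_2)Y+(Z-G)X,\qquad
\dot Z=\Re(X\bar Y)-\nu_3Z. \label{cx}
\end{equation}
The flow commutes with the rotations $(X,Y)\mapsto e^{i\alpha}(X,Y)$, which are horizontal translations of the wave. Multiplying $\omega_0,\omega_g,\nu_1,\nu_2,\nu_3$ by a common positive factor only rescales time and the variables. We call the system \emph{chaotic} if it has a compact invariant set of positive topological entropy.

\subsection{First integrals of the undamped system}

\begin{theorem}\label{t1}
Let $\nu_1=\nu_2=\nu_3=0$. Every solution of \eqref{main} is quasi-periodic with at most two frequencies, or approaches a uniformly rotating or stationary solution up to a rotation, or blows up in finite time. The system is not chaotic for any $s_1,\omega_0,\omega_g$.
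\end{theorem}

\begin{proof}
From \eqref{cx}, $\frac{d}{dt}(X\bar Y)=-i\delta X\bar Y+|Y|^2+(Z-G)|X|^2$. It follows that
\[
I_1=|X|^2-2Z,\qquad I_2=|Y|^2-(Z-G)^2,\qquad I_3=\Im(X\bar Y)+\delta Z
\]
are conserved, and that
\[
\dot Z^2=Q(Z),\qquad \ddot Z=\tfrac12Q'(Z),\qquad
Q(Z)=(I_1+2Z)\big(I_2+(Z-G)^2\big)-(I_3-\delta Z)^2 .
\]
Thus $Z$ moves in a cubic potential. It is constant or periodic, or it tends to a multiple root of $Q$, or it reaches $+\infty$ in finite time.

The values of $Z$, $\dot Z$ and the integrals determine $|X|^2$, $|Y|^2$ and $X\bar Y$. Hence they determine the state up to a rotation. If $Z$ has period $\tau$, then after time $\tau$ the state has been rotated by a fixed angle, so the solution is a uniform rotation of a periodic function. This gives the stated alternatives. All recurrent orbits are quasi-periodic, so every ergodic invariant measure has zero entropy. The variational principle finishes the proof.
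\end{proof}

The solution presented as chaotic in \cite{rrm} has $\omega_0=1.5$, $\omega_g=1.01$, $s_1=0.91$ and initial state $(-8.7,-7.5,5,5.8,-3.2701)$. For $p=z-z(0)$ the equation $\dot Z^2=Q(Z)$ becomes
\[
\dot p^2=(131.94+1.82p)(58.64-8.5804p+p^2)-(87-0.135p)^2 .
\]
The right side equals $12.96^2$ at $p=0$ and is negative at $p=1$. So it has three simple roots, $z$ is periodic, and the solution is quasi-periodic. The period and the rotation angle depend smoothly on nearby initial data. Perturbations therefore grow at most linearly, and all five Lyapunov exponents vanish. The conservation of volume, used in \cite{rrm} to infer a positive exponent, shows only that the exponents sum to zero.

The number $0.17$ is an approximation to $3-2\sqrt2$. On the level set of the equilibrium $X=Y=0$, $z=\omega_0^2+\omega_g^2$ one has
\[
Q=\tfrac14|X|^4\big(|X|^2+4s_1\omega_0^2-\delta^2\big).
\]
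For $\omega_0\ne0$ and $s_1>3-2\sqrt2$ the bracket is positive. The instability found in \cite{rrm} is therefore genuine, but solutions on the unstable manifold blow up.

\subsection{Travelling waves and blow-up}

From now on $\nu_1,\nu_2,\nu_3>0$. Set
\[
\gamma=\nu_1+\nu_2,\qquad \beta=\frac{(\nu_1-\nu_2)\delta}{\gamma},\qquad
\kappa=G+\nu_1\nu_2\Big(1+\frac{\delta^2}{\gamma^2}\Big),\qquad \rho_*=\frac{\kappa\nu_3}{\nu_1}.
\]
Write $X=e^{i\Omega t}\xi$ with $\Omega=s_1\omega_0+\nu_1\delta/\gamma$, and eliminate $Y$. This gives
\begin{equation}
\ddot\xi+(\gamma+i\beta)\dot\xi=N\xi,\qquad N=Z-\kappa. \label{osc}
\end{equation}
The quantities
\[
\rho=|\xi|^2,\qquad \sigma=\tfrac12(\rho-\rho_*),\qquad P=|\dot\xi|^2,\qquad M=\Im(\bar\xi\dot\xi)
\]
are rotation-invariant functions of the state, and $\rho P=\dot\sigma^2+M^2$. From \eqref{osc} and $\Re(X\bar Y)=\dot\sigma+\nu_1\rho$ we obtain
\begin{equation}
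\begin{aligned}
\ddot\sigma+\gamma\dot\sigma&=P+\beta M+N\rho, &\qquad \dot P&=-2\gamma P+2N\dot\sigma,\\
\dot N+\nu_3N&=\dot\sigma+2\nu_1\sigma, & \dot M&=-\gamma M-\beta\dot\sigma .
\end{aligned}\label{inv}
\end{equation}

The rest state $O$ is asymptotically stable. Indeed, its linearization consists of $\dot Z=-\nu_3Z$ and a damped oscillator with $\frac{d}{dt}(P+\kappa\rho)=-2\gamma P$. The invariant circle
\[
\mathcal C=\{P=0,\ \sigma=0,\ N=0\}
\]
represents a wave of constant amplitude $\sqrt{\rho_*}$ and frequency $\Omega$. We call it the travelling wave.

\begin{lemma}\label{blow}
Every solution is either bounded for $t\ge0$ or blows up in finite time.
\end{lemma}

\begin{proof}
The function $q=\rho/2-Z$ satisfies $\dot q=-\nu_3q+(\nu_3/2-\nu_1)\rho$. If $\rho$ is bounded, then so are $q$, $Z$ and, by \eqref{cx}, $Y$. Suppose that $\rho$ is unbounded.

Call $t$ a record time if $\rho(t)=\max_{[0,t]}\rho$. At such a time the equation for $q$ gives $Z\ge c_1\rho-|q(0)|$, where $c_1=\min(1/2,\nu_1/\nu_3)$. Also $P+\beta M\ge-\beta^2\rho/4$, since $M^2\le\rho P$. By \eqref{inv} there is $\rho_1>\max(1,\rho(0))$ such that
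\[
\ddot\rho+\gamma\dot\rho\ge c_1\rho^2\qquad\text{at record times with }\rho\ge\rho_1 .
\]
Let $t_0$ be the first time at which $\rho=\rho_1$. Then $\dot\rho(t_0)\ge0$. At a record time $t\ge t_0$ with $\dot\rho=0$ we have $\ddot\rho>0$. Hence $\dot\rho>0$ after $t_0$, and all later times are record times.

Choose $\eta>0$ with $\gamma\eta+\frac32\eta^2<c_1$. The function $\dot\rho-\eta(\rho^{3/2}-\rho_1^{3/2})$ is nonnegative at $t_0$. At each of its zeros its derivative is at least $c_1\rho^2-\gamma\eta\rho^{3/2}-\frac32\eta^2\rho^2>0$. So it remains nonnegative, which forces $\rho\to\infty$ in finite time.
\end{proof}

\subsection{A Lyapunov function}

Define
\[
k=\frac{\nu_3-2\nu_1}{2\nu_1},\qquad a=\frac{\nu_3-2\gamma}{2\nu_1},\qquad \theta=3\nu_1+\nu_2-\nu_3 .
\]
On a solution that is bounded for all real $t$, put
\[
h(t)=2\nu_1\int_{-\infty}^te^{-\nu_3(t-\tau)}\sigma(\tau)\,d\tau,\qquad w=N-h .
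\]
The function $h$ is continuous on every compact invariant set. By \eqref{inv}, $N-\sigma+kh$ is a bounded solution of $\dot f=-\nu_3f$, so it vanishes. Therefore
\begin{equation}
N=\sigma-kh,\qquad \dot h=2\nu_1\sigma-\nu_3h=2\nu_1w,\qquad \dot w=\dot\sigma-\nu_3w. \label{h}
\end{equation}
If $k\ne0$ we may instead define $h=(\sigma-N)/k$ everywhere, and then \eqref{h} holds on all solutions. Now let
\[
T=P-N^2+h^2=P-w^2-2hw,\qquad W=T-ah^2 .
\]
Using $\dot N=\dot\sigma-2\nu_1kw$ and $2\nu_1k=\gamma-\theta$, we find
\begin{align}
\dot T&=-2\gamma P+2(\gamma-\theta)w^2+2\nu_3hw, \label{T}\\
\dot W&=-2\gamma T-2\theta w^2=-2\gamma W-2\gamma ah^2-2\theta w^2. \label{W}
\end{align}
On solutions bounded for all real $t$, this integrates to
\begin{equation}
W(t)=-2\int_{-\infty}^te^{-2\gamma(t-\tau)}\big(\gamma ah^2+\theta w^2\big)\,d\tau. \label{Wint}
\end{equation}

\begin{theorem}\label{t2}
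Let $\nu_3\le3\nu_1+\nu_2$, and let $s_1,\omega_0,\omega_g$ be arbitrary. Then every solution of \eqref{main} tends to $O$, tends to the circle $\mathcal C$, or blows up in finite time. In particular, the system is not chaotic.
\end{theorem}

\begin{proof}
We claim that a compact invariant set $\Lambda$ with $O\notin\Lambda$ lies in $\mathcal C$. An $\omega$-limit set containing $O$ equals $\{O\}$, so the claim and Lemma \ref{blow} give the three alternatives. All recurrent points then lie in $\{O\}\cup\mathcal C$, and the entropy is zero.

We use two observations. First, if $h=0$ on a half-line $(-\infty,t]$, then $w=N=\sigma=0$ and $\dot P=-2\gamma P$ there. Boundedness gives $P=0$, so the orbit lies in $\mathcal C$. Second, no point of $\Lambda$ has $\rho=P=0$, because such a point has $X=Y=0$ and its orbit tends to $O$. Recall that $\theta\ge0$.

\smallskip
\textit{Case $a\le0$.} Suppose that the maximum of $h^2$ on $\Lambda$ is positive, and take a solution that attains it at $t=0$. Then $w(0)=0$, so $T(0)=P(0)$. Equation \eqref{Wint} gives $W(0)\le-ah(0)^2$, that is, $T(0)\le0$. Hence $P(0)=0$, so $\dot\sigma(0)=M(0)=0$ and $\rho(0)>0$. By \eqref{inv} and \eqref{h},
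\[
\dot h(0)=\ddot h(0)=0,\qquad \dddot h(0)=2\nu_1\ddot\sigma(0)=2\nu_1\rho(0)h(0).
\]
Thus $h(t)^2>h(0)^2$ for small $t>0$, a contradiction. So $h=0$ on $\Lambda$, and $\Lambda\subset\mathcal C$.

\smallskip
\textit{Case $a>0$.} Since $\nu_3\le2\nu_1+\gamma$, we have $a<1$. Consider an orbit in $\Lambda\setminus\mathcal C$. By \eqref{Wint} and the first observation, $W<0$ along it. Therefore
\[
N^2=P+(1-a)h^2-W>0,
\]
and $N$ keeps one sign. The function $h$ is bounded and satisfies $\dot h=2\nu_1(N-h)$, so it has the same strict sign as $N$. Define
\[
V=\max\{W,\,-ah^2\}.
\]
This function is continuous on $\Lambda$, zero on $\mathcal C$ and negative elsewhere.

We show that $V$ does not increase along the orbit. Where $T\ge0$ we have $V=W$, and $\dot W\le-2\gamma T\le0$ by \eqref{W}. Where $T\le0$ we have $V=-ah^2$ and $N^2\ge h^2$. As $N$ and $h$ have the same sign, $hw=h(N-h)\ge0$ there, and so $\frac{d}{dt}(-ah^2)=-4\nu_1ahw\le0$. Since $V$ is locally Lipschitz in $t$, it is nonincreasing.

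Suppose that $\Lambda\not\subset\mathcal C$, and start a solution at a point where $V$ takes its negative minimum on $\Lambda$. Then $V$ is constant for $t\ge0$. This excludes $T>0$, so $h$ is a nonzero constant and $w=0$. It follows that $P=T\le0$, so $\dot\xi=0$ for $t\ge0$. Equation \eqref{osc} with $N=h\neq0$ then gives $\xi=0$, contrary to the second observation.
\end{proof}

\section{Analysis beyond the threshold}

We now assume $k>0$ and write $\nu_j=\lambda\mu_j$. Measure time in units of $\rho_*^{-1/2}$, $\xi$ in units of $\rho_*^{1/2}$, and $N$ and $h$ in units of $\rho_*$. Equations \eqref{osc}--\eqref{W} keep their form, with $\rho_*,\beta,\nu_j$ replaced by $1,b,\varepsilon\mu_j$, where
\[
\varepsilon=\lambda/\sqrt{\rho_*},\qquad b=\beta/\sqrt{\rho_*}.
\]
In this section $\gamma=\mu_1+\mu_2$ and $\theta=3\mu_1+\mu_2-\mu_3$, while $k$ and $a$ are unchanged. By \eqref{T}, the energy $F=T-(k+1)h^2$ satisfies
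\begin{equation}
F=P-N^2-kh^2,\qquad \dot F=2\varepsilon\big[(\gamma-\theta)w^2-\gamma P\big]. \label{F}
\end{equation}

\medskip
\noindent\textit{Periodicity:} We first show that Theorem \ref{t2} fails whenever \eqref{thr} fails.

\begin{theorem}\label{t3}
Let $\nu_3>3\nu_1+\nu_2$ and $\omega_0=0$. For every $s_1$ and all sufficiently large $\omega_g$, system \eqref{main} has a periodic solution on which $|X|$ is not constant.
\end{theorem}

\begin{proof}
Take $\lambda=1$, so that $\varepsilon\to0$ as $\omega_g\to\infty$. Since $b=\Omega=0$, we may take $\xi=X$ real. With $A=1+2kh$ the equations are
\[
\ddot\xi+\varepsilon\gamma\dot\xi=\tfrac12\xi(\xi^2-A),\qquad \dot h=2\varepsilon\mu_1w .
\]
At $\varepsilon=0$ they have the periodic solutions $\xi=\sqrt A\,\phi(\sqrt A\,t)$, where
\[
\phi''=\tfrac12\phi(\phi^2-1),\qquad \phi(0)=r\in(0,1),\qquad \phi'(0)=0 .
\]
Both $(A,r)$ and $(h,F)$ are coordinates on the section $\dot\xi=0$, $0<\xi<\sqrt A$. Let $\langle\cdot\rangle$ denote the mean over an unperturbed period. Up to positive factors, the return map changes $h$ and $F$ by $J_1+O(\varepsilon)$ and $J_2+O(\varepsilon)$, uniformly on compact sets, where
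\[
J_1=\langle w\rangle=\frac{1-A\big(k+1-k\langle\phi^2\rangle\big)}{2k},\qquad
J_2=\langle(\gamma-\theta)w^2-\gamma P\rangle .
\]
The function $J_1$ is strictly decreasing in $A$ and vanishes at $A_r=(k+1-k\langle\phi^2\rangle)^{-1}$.

Put $p=1-\phi^2$ and $p_0=1-r^2$, so that $4\phi'^2=p^2-p_0^2$. At $A=A_r$ we have $w=\sigma-\langle\sigma\rangle$, and therefore
\[
4J_2/A^2=(\gamma-\theta)\big(\langle p^2\rangle-\langle p\rangle^2\big)-4\gamma\langle\phi'^2\rangle
\ \ge\ -\theta\langle p^2\rangle-(\gamma-\theta)\langle p\rangle^2 .
\]
As $r\to0$ the variance of $p$ is $O(r^4)$, while $\langle\phi'^2\rangle\sim r^2/4$. So $J_2<0$ for small $r$. As $r\to1$ the period $\tau$ of $\phi$ tends to infinity, and
\[
\tau\langle p\rangle=8\int_0^r\frac{p\,d\phi}{\sqrt{(r^2-\phi^2)(p+p_0)}}\le4\pi,\qquad
\tau\langle p^2\rangle\ge16\int_0^r|\phi'|\,d\phi\to\frac{16}{3}.
\]
Since $\theta<0$, it follows that $J_2>0$ for $r$ near $1$.

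Thus there is a rectangle $r_1\le r\le r_2$, $|A-A_r|\le\eta$ on which $J_1$ has opposite strict signs on one pair of opposite sides, and $J_2$ on the other pair. For small $\varepsilon$ the Poincar\'e--Miranda theorem gives a fixed point of the return map.
\end{proof}

\medskip
\noindent\textit{Chaotic property:} The existence result for chaos is the following.

\begin{theorem}\label{t4}
Fix $s_1,\omega_0,\omega_g$ and positive numbers $\mu_1\ne\mu_2$ such that
\begin{equation}
G(\mu_1+\mu_2)^2<3\mu_1^2\delta^2,\qquad
\Theta:=\frac{(3\mu_1+\mu_2)G}{\mu_1}+\frac{\mu_1(5\mu_2-\mu_1)\delta^2}{(\mu_1+\mu_2)^2}>0. \label{hyp}
\end{equation}
There is a continuous function
\begin{equation}
\mu_3(\lambda)=3\mu_1+\mu_2+\frac{6\mu_1(\mu_1+\mu_2)}{\sqrt\Theta}\,\lambda+o(\lambda) \label{curve}
\end{equation}
with the following property. For small $\lambda>0$ and $(\nu_1,\nu_2,\nu_3)=\lambda(\mu_1,\mu_2,\mu_3(\lambda))$, the flow of \eqref{main} modulo rotations has a Shilnikov loop to the travelling wave, and suspended Smale horseshoes on any number of symbols. System \eqref{main} is chaotic at these parameter values and at all nearby ones.
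\end{theorem}

We use two known theorems.

\emph{Fenichel's theorem} \cite{fen79,jones95}. Suppose that a smooth slow--fast system has at $\varepsilon=0$ a compact disc $S_0$ of equilibria, which is a graph over the slow variables and is hyperbolic in the fast variables. For small $\varepsilon$ there is a nearby locally invariant graph $S_\varepsilon$, which contains all nearby equilibria. It has local stable and unstable manifolds. These are invariantly foliated by fibres, whose orbits approach the orbits of their base points on $S_\varepsilon$ at a uniform exponential rate, in forward and backward time respectively. All these objects have any prescribed finite smoothness, jointly in the variables, $\varepsilon$ and the other parameters.

\emph{Shilnikov's theorem} \cite{sh70} (see \cite{tu96,lt17} for the geometric form of the hypotheses). Let a smooth flow in $\mathbb R^4$ have an equilibrium with eigenvalues $\lambda_u$, $-\alpha\pm i\omega$, $-\lambda_s$, where $\omega\ne0$ and $0<\alpha<\min(\lambda_u,\lambda_s)$. Let $\Gamma$ be a homoclinic orbit to it such that
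\begin{enumerate}
\item[(i)] $\Gamma$ is not in the strong stable manifold;
\item[(ii)] along $\Gamma$, the strong stable leaves are transverse to an extended unstable manifold, that is, to a locally invariant manifold which contains the local unstable manifold and is tangent to the eigenspace of $\lambda_u,-\alpha\pm i\omega$.
\end{enumerate}
Then every neighbourhood of $\bar\Gamma$ contains hyperbolic suspended horseshoes on any number of symbols.

\begin{proof}[Proof of Theorem \ref{t4}]
\textit{Step 1: the reduced system.} Put $\ell=M+b\sigma$ and $\zeta=(h,\ell)$. Where $\rho>0$, the variables $(\sigma,\dot\sigma,\zeta)$ are coordinates on the phase space modulo rotations. They satisfy
\begin{equation}
\ddot\sigma=P+bM+N(1+2\sigma)-\varepsilon\gamma\dot\sigma,\qquad
\dot\zeta=\varepsilon g,\qquad g=(2\mu_1w,\,-\gamma M), \label{sf}
\end{equation}
where
\[
M=\ell-b\sigma,\qquad N=\sigma-kh,\qquad w=N-h,\qquad P=\frac{\dot\sigma^2+M^2}{1+2\sigma}.
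\]
The travelling wave is the equilibrium $0$ of \eqref{sf}.

We have $\beta=(\mu_1-\mu_2)\delta/\gamma$ and $\rho_*=(\mu_3/\mu_1)(G+\lambda^2\mu_1\mu_2+\mu_1\mu_2\delta^2/\gamma^2)$. So $\varepsilon$ and $b$ are smooth functions of $(\lambda,\mu_3)$. We work near $\lambda=\theta=0$, where
\[
\rho_*-\beta^2=\Theta,\qquad
\mu_3^2\beta^2-(\mu_1-\mu_2)^2\rho_*=(\mu_1-\mu_2)^2\,\frac{\mu_3}{\mu_1}\Big(\frac{3\mu_1^2\delta^2}{\gamma^2}-G\Big).
\]
Hence \eqref{hyp} says that
\begin{equation}
(\mu_1-\mu_2)^2/\mu_3^2<b^2<1. \label{window}
\end{equation}
Write $c=\sqrt{1-b^2}$.

\smallskip
\textit{Step 2: the unperturbed loops.} At $\varepsilon=0$ both $\zeta$ and $F$ are conserved. Near $0$ we have $\ddot\sigma=c^2\sigma+b\ell-kh$ to first order. So there is a disc $S_0$ of saddles,
\[
\dot\sigma=0,\qquad \sigma=\sigma_s(\zeta)=(kh-b\ell)/c^2+O(|\zeta|^2).
\]
Since $F$ is a first integral, each saddle is a critical point of $F$ in $(\sigma,\dot\sigma)$. The critical value is
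\begin{equation}
F_s(\zeta)=(\ell-bkh)^2/c^2-kh^2+O(|\zeta|^3). \label{Fs}
\end{equation}
On the level $\zeta=0$, $F=0$ we have $\dot\sigma^2=\sigma^2(c^2+2\sigma)$. This gives the loop
\[
\sigma_0(t)=-\frac{c^2}{2}\operatorname{sech}^2\frac{ct}{2},\qquad
\int_{-\infty}^\infty\sigma_0\,dt=-2c,\qquad \int_{-\infty}^\infty\sigma_0^2\,dt=\frac{2c^3}{3}.
\]
On it $\rho\ge b^2>0$, $P=w^2=\sigma_0^2$ and $g=\sigma_0\,(2\mu_1,\gamma b)$.

Let $\Sigma$ be a small piece of $\{\dot\sigma=0\}$ around the turning point $\sigma=-c^2/2$. At that point $\ddot\sigma\neq0$ and $\partial_\sigma F=-2\sigma^2/b^2\ne0$. So $\Sigma$ is a cross-section with coordinates $(\zeta,F)$. By time reversibility, each saddle with small $\zeta$ also has a loop, which crosses $\Sigma$ at $F=F_s(\zeta)$.

\smallskip
\textit{Step 3: the saddle-focus.} Apply Fenichel's theorem to $S_0$. In the time $\varepsilon t$, the flow on $S_\varepsilon$ tends as $\varepsilon\to0$ to the flow of $g$ with $\sigma=\sigma_s(\zeta)$. The eigenvalues $p$ of its linearization at $0$ solve
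\[
c^2p^2+(\gamma+2\mu_1-b^2\mu_3)\,p+2\mu_1\gamma=0 .
\]
At $\theta=0$ the middle coefficient is $c^2\mu_3$, and the discriminant is $c^2[(\mu_1-\mu_2)^2-b^2\mu_3^2]$. It is negative by \eqref{window}. So $0$ is a stable focus on $S_\varepsilon$, and it attracts a disc whose size does not depend on $\varepsilon$. The other two eigenvalues of \eqref{sf} are $\pm c+O(\varepsilon)$. The eigenvalue conditions of Shilnikov's theorem therefore hold for small $\varepsilon>0$.

Near $0$, the manifold $W^s(S_\varepsilon)$ is the stable manifold of $0$, and its fibres are the strong stable leaves. The manifold $W^u(S_\varepsilon)$ is an extended unstable manifold. We continue both along the loop up to $\Sigma$.

\smallskip
\textit{Step 4: the splitting.} The two manifolds meet $\Sigma$ in smooth graphs $F=f^s(\zeta,\varepsilon)$ and $F=f^u(\zeta,\varepsilon)$. Both equal $F_s(\zeta)$ at $\varepsilon=0$, so $f^u-f^s=\varepsilon D(\zeta,\varepsilon)$ with $D$ smooth. The function $E=F-F_s(\zeta)$ satisfies
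\[
\dot E=\varepsilon R,\qquad R=2(\gamma-\theta)w^2-2\gamma P-\nabla F_s\cdot g .
\]
Both $E$ and its full gradient vanish on $S_0$. Hence $R=0$ on $S_0$, and $E=O(\varepsilon^2)$ on $S_\varepsilon$.

Follow the points of the two graphs backward and forward, respectively, for a time $\varepsilon^{-1/2}$. Along the way $R=O(\varepsilon+e^{-c|t|/2})$, and at the ends $E=O(\varepsilon^2)$. Dominated convergence gives the Melnikov formula
\[
D(\zeta,0)=\int_{-\infty}^\infty R\,dt,
\]
where the integral is taken along the unperturbed loop at level $\zeta$. In particular,
\begin{equation}
D(0,0)=-\tfrac43c^3\theta. \label{D0}
\end{equation}

We also need the gradient of $D$ when $\theta=0$, that is, when $2\mu_1k=\gamma$. On the loop at level $\zeta$ we have $P=N^2+kh^2+F_s(\zeta)$. Thus $w^2-P=-2hN+(1-k)h^2-F_s(\zeta)$, and $R$ is an affine function of $\sigma$ there. By \eqref{Fs}, its slope is
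\[
-4\gamma h-(2\mu_1\partial_h+\gamma b\,\partial_\ell)F_s=-2\gamma h+O(|\zeta|^2),
\]
because $2\mu_1\partial_h+\gamma b\,\partial_\ell$ annihilates $\ell-bkh$. Since $R$ vanishes at $\sigma=\sigma_s$, and $\int(\sigma-\sigma_s)\,dt=-2c+O(|\zeta|)$, we get
\begin{equation}
D(\zeta,0)=4\gamma c\,h+O(|\zeta|^2)\qquad(\theta=0). \label{D1}
\end{equation}

\smallskip
\textit{Step 5: the homoclinic orbit.} The unstable curve of $0$ is the unstable fibre over $0$. It meets $\Sigma$ at a point $q$ of the graph $F=f^u$. Its slow coordinate $\zeta^u$ depends smoothly on the parameters, and
\[
\zeta^u=\varepsilon\int_{-\infty}^0g\,dt=-\varepsilon c\,(2\mu_1,\gamma b)+o(\varepsilon).
\]
The orbit of $q$ returns to $0$ if $D(\zeta^u,\varepsilon)=0$. By \eqref{D0} this equation reads
\[
\tfrac43c^3(\mu_3-3\mu_1-\mu_2)+O(\lambda)=0 .
\]
The implicit function theorem gives a $C^1$ solution $\mu_3(\lambda)$ with $\theta=O(\varepsilon)$. We fix this choice, and call the homoclinic orbit $\Gamma$.

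\smallskip
\textit{Step 6: conditions (i) and (ii).} Let $\pi$ be the projection of $W^s(S_\varepsilon)$ onto $S_\varepsilon$ along the fibres. It commutes with the flow, and at $\varepsilon=0$ it preserves $\zeta$. The orbits $q(t)$ and $\pi q(t)$ approach each other exponentially, so
\[
\zeta(\pi q)=\zeta^u+\varepsilon\int_0^\infty\big[g(q(t))-g(\pi q(t))\big]\,dt=-2\varepsilon c\,(2\mu_1,\gamma b)+o(\varepsilon).
\]
Thus $\pi q\ne0$, which is (i).

The graph $S_\varepsilon$ passes through $0$ and is $O(\varepsilon)$-close to $S_0$ in $C^1$. So at $\pi q$ we have $\sigma=-2\varepsilon c\gamma+o(\varepsilon)$, and
\begin{equation}
h=-4\varepsilon c\mu_1+o(\varepsilon),\qquad \dot\sigma,\,M,\,N=o(\varepsilon). \label{land}
\end{equation}
The velocity at $\pi q$ is therefore
\begin{equation}
\dot\zeta=\varepsilon^2\big[(8c\mu_1^2,\,0)+o(1)\big]. \label{vel}
\end{equation}

By \eqref{D1}, $\nabla_\zeta D\neq0$ at $q$. Hence $W^u(S_\varepsilon)$ and $W^s(S_\varepsilon)$ meet transversally at $q$, and their tangent spaces intersect in a plane $\Pi$. This plane is spanned by the vector field and by a tangent vector $\mathbf t$ to the curve $D=0$, $F=f^s$ in $\Sigma$. By \eqref{D1} we can normalize $\mathbf t$ so that its $\zeta$-part is $(0,1)+o(1)$.

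In the coordinates $\zeta$, the differential $d\pi$ maps $\mathbf t$ to $(0,1)+o(1)$, and it maps the vector field to \eqref{vel}. These two images are linearly independent, so $d\pi$ is injective on $\Pi$. The tangent to the strong stable leaf lies in $T_qW^s(S_\varepsilon)$ and is annihilated by $d\pi$. It therefore cannot lie in $T_qW^u(S_\varepsilon)$. This proves (ii) at $q$, and by invariance along all of $\Gamma$.

Shilnikov's theorem now gives the horseshoes in \eqref{sf}. Each of them is hyperbolic, so it persists under small changes of all parameters. Its preimage in $\mathbb R^5$ is a compact invariant set that has the horseshoe as a factor, and hence has positive entropy.

\smallskip
\textit{Step 7: the expansion \eqref{curve}.} We evaluate $W$ on $\Gamma$ at time $t_1=\varepsilon^{-1/4}$ in two ways. For $t\le0$, the functions $h/\varepsilon$ and $w$ are $O(e^{ct/2})$. For $0\le t\le t_1$ we have $h=O(\varepsilon)$ and $w=O(\varepsilon+e^{-ct/2})$. Also $w\to\sigma_0$ pointwise as $\varepsilon\to0$. The scaled form of \eqref{Wint} gives
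\[
W(t_1)=-2\varepsilon\theta\Big(\int_{-\infty}^\infty\sigma_0^2\,dt+o(1)\Big)+O(\varepsilon^3t_1)
=-\tfrac43c^3\varepsilon\theta+o(\varepsilon^2).
\]
On the other hand, $q(t_1)$ is exponentially close to $\pi q(t_1)$, and the latter has moved only $O(\varepsilon^2t_1)$ from $\pi q$. So \eqref{land} holds at $q(t_1)$. Since $1-a=\gamma/2\mu_1+O(\varepsilon)$,
\[
W(t_1)=P-N^2+(1-a)h^2=8\gamma\mu_1c^2\varepsilon^2+o(\varepsilon^2).
\]
Comparing the two expressions gives $-\theta=6\gamma\mu_1\varepsilon/c+o(\varepsilon)$. Finally $\varepsilon/c=\lambda/\sqrt{\rho_*-\beta^2}=\lambda/\sqrt\Theta+o(\lambda)$, which yields \eqref{curve}.
\end{proof}

\begin{corollary}\label{cor}
(a) Let $\nu_1\ne\nu_2$ be positive and let $s_1\in(0,1)$. There is $\eta>0$ such that, for every $\nu_3$ with $3\nu_1+\nu_2<\nu_3<3\nu_1+\nu_2+\eta$, system \eqref{main} is chaotic for a nonempty open set of $(\omega_0,\omega_g)$. For $0<\nu_3\le3\nu_1+\nu_2$ it is chaotic for none.

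(b) If $0<s_1\omega_g^2<3(1-s_1)^2\omega_0^2$, then \eqref{main} is chaotic for some arbitrarily small positive damping rates.
\end{corollary}

\begin{proof}
Put $m=\mu_1/(\mu_1+\mu_2)$. Since $(\mu_1-5\mu_2)/(3\mu_1+\mu_2)<1/3$, conditions \eqref{hyp} hold whenever
\[
m^2/3\le G/\delta^2<3m^2 .
\]
For (b), choose $m\in(0,1)$ with $m\ne1/2$ satisfying these inequalities, and apply Theorem \ref{t4}.

For (a), take $\mu_1=\nu_1$ and $\mu_2=\nu_2$, and choose $\omega_0,\omega_g$ satisfying the same inequalities. By Theorem \ref{t4} and rescaling, the system with damping rates $(\nu_1,\nu_2,\mu_3(\lambda))$ and frequencies $\omega_0/\lambda$, $\omega_g/\lambda$ is chaotic. By \eqref{curve} and continuity, the values $\mu_3(\lambda)$ fill an interval to the right of $3\nu_1+\nu_2$. The last assertion is Theorem \ref{t2}.
\end{proof}

For the frequencies $\omega_0=1.5$ and $\omega_g=1.01$ used in \cite{rrm}, part (b) applies to every $s_1\le2/3$. This includes the whole range $s_1\lesssim0.17$ described there as stable.

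\section{Conclusion}

The onset of chaos in the Stenflo equations is governed by the damping rates, and there is no critical value of $s_1$. The undamped system is integrable. With damping, the inequality $\nu_3\le3\nu_1+\nu_2$ is necessary and sufficient for all bounded solutions to converge at all frequencies. For unequal wave damping rates, horseshoes exist immediately beyond this bound, near the curve \eqref{curve}.

Chaos thus requires the mean stratification to relax faster than the wave. For example, diffusion with coefficient $K$ and uniform relaxation at rate $\nu_3$ in the equation for $\chi$ give $\nu_2=\nu_3+Kk_0^2$. For any $\nu_1>0$ this satisfies \eqref{thr} and so excludes chaos.

The horseshoes constructed here are of saddle type, and we do not claim a chaotic attractor. It remains open whether chaos occurs when $\nu_1=\nu_2$, and whether it occurs for every $\nu_3$ above the threshold.

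\begin{thebibliography}{99}
\bibitem{s87} Stenflo, L. 1987. Acoustic solitary vortices. Physics of Fluids 30, 3297.
\bibitem{ss95} Stenflo, L., Stepanyants, Yu.A. 1995. Acoustic-gravity modons in the atmosphere. Annales Geophysicae 13, 973.
\bibitem{cm21} Chatterjee, D., Misra, A.P. 2021. Effects of Coriolis force on the nonlinear interactions of acoustic-gravity waves in the atmosphere. arXiv:2107.04818.
\bibitem{lc23} Lashkin, V.M., Cheremnykh, O.K. 2023. Nonlinear internal gravity waves in the atmosphere: Rogue waves, breathers and dark solitons. arXiv:2307.01116.
\bibitem{ban01} Banerjee, S., Saha, P., Roy Chowdhury, A. 2001. Chaotic scenario in the Stenflo equations. Physica Scripta 63, 177.
\bibitem{park16} Park, J., Han, B.-S., Lee, H., Jeon, Y.-L., Baik, J.-J. 2016. Stability and periodicity of high-order Lorenz--Stenflo equations. Physica Scripta 91, 065202.
\bibitem{s96} Stenflo, L. 1996. Nonlinear equations for acoustic gravity waves. Physics Letters A 222, 378.
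\bibitem{rrm} Roy, A., Roy, S., Misra, A.P. 2019. Dynamical properties of acoustic-gravity waves in the atmosphere. Journal of Atmospheric and Solar-Terrestrial Physics 186, 78. arXiv:1902.10979.
\bibitem{fgm} Fowler, A.C., Gibbon, J.D., McGuinness, M.J. 1982. The complex Lorenz equations. Physica D 4, 139.
\bibitem{bc13} Birtea, P., Ca\c{s}u, I. 2013. The stability problem and special solutions for the 5-components Maxwell--Bloch equations. arXiv:1302.3058.
\bibitem{lb92} Leonov, G.A., Boichenko, V.A. 1992. Lyapunov's direct method in the estimation of the Hausdorff dimension of attractors. Acta Applicandae Mathematicae 26, 1.
\bibitem{chen96} Chen, X. 1996. Lorenz equations. Part I: Existence and nonexistence of homoclinic orbits. SIAM Journal on Mathematical Analysis 27, 1057.
\bibitem{kw92} Kova\v{c}i\v{c}, G., Wiggins, S. 1992. Orbits homoclinic to resonances, with an application to chaos in a model of the forced and damped sine-Gordon equation. Physica D 57, 185.
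\bibitem{fen79} Fenichel, N. 1979. Geometric singular perturbation theory for ordinary differential equations. Journal of Differential Equations 31, 53.
\bibitem{jones95} Jones, C.K.R.T. 1995. Geometric singular perturbation theory. Lecture Notes in Mathematics 1609, 44.
\bibitem{sh70} Shilnikov, L.P. 1970. A contribution to the problem of the structure of an extended neighborhood of a rough equilibrium state of saddle-focus type. Mathematics of the USSR-Sbornik 10, 91.
\bibitem{tu96} Turaev, D. 1996. On dimension of non-local bifurcational problems. International Journal of Bifurcation and Chaos 6, 919.
\bibitem{lt17} Li, D., Turaev, D. 2017. Existence of heterodimensional cycles near Shilnikov loops in systems with a $\mathbb Z_2$ symmetry. arXiv:1512.01280.
\end{thebibliography}
\end{document}
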